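\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\I}{\mathsf{I}}
\newcommand{\diff}{\overline{\mathsf{I}}}
\newcommand{\emp}{\mathbf{0}}
\newcommand{\lop}{\circlearrowleft}
\newcommand{\val}{\mathfrak{v}}
\newcommand{\REL}{\mathsf{REL}}
\newcommand{\DREL}{\mathsf{DREL}_{\mathtt{test}}}
\newcommand{\PWP}{\mathrm{PWP}_{\lop}}
\newcommand{\PiOne}{\Pi^0_1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\start}{\mathtt{S}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\First}{\textup{\textsc{First}}}
\newcommand{\View}{\textup{\textsc{View}}}
\newcommand{\proofcase}[1]{\textsf{#1}\ }

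\title{One While and One Graph Loop Suffice:\\
The Decidability Border for Deterministic\\ Propositional While Programs with Graph Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that emptiness of deterministic propositional while programs with graph loop is $\PiOne$-complete already for programs with one while and one occurrence of the loop operator, applied to the fixed word $abba$.
These programs have two actions and two primitive tests.
The result is optimal: the problem becomes decidable if we lower the number of actions, of primitive tests, of whiles, or of loops, or the length of the loop.
More generally, we determine which bounds on these five parameters give a decidable problem, except when there is exactly one primitive test and the loops are both few and short.

As an application, we answer a question of Nakamura: over relations, it is undecidable whether a regular expression is included in a fixed star-free term with graph loop and difference.
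\end{abstract}

\section{Introduction}
\emph{Propositional while programs} are built from uninterpreted actions and tests by sequencing, if-then-else, and while.
Their equivalence is decidable \cite{GKAT}.
The \emph{graph loop} operator $t^{\lop} = t \cap \I$ \cite{Danecki} adds the assertion that $t$ leads back to the current state.
Over arbitrary relations, decidability survives this extension: the equational theory of relational Kleene algebra with tests and graph loop is \textsc{PSpace}-complete \cite{NakLoop}.
Over \emph{deterministic} structures, where actions are partial functions, it does not.
Refining a theorem of Goldblatt and Jackson \cite{GJ}, Nakamura proved that even emptiness is then $\PiOne$-complete \cite[Theorem 6.2]{Nak}, and that two actions and one primitive test suffice \cite[Corollary 7.5]{Nak}.

The programs of that reduction have whiles inside whiles, loops inside loops, and whiles inside loops.
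The last kind of nesting is what closes up a torus of unbounded size.
Moreover, the number of loops grows with the input.
Nakamura asks whether undecidability persists under restrictions on the nesting of the two operators \cite[Section 10]{Nak}.

\subsection*{Contributions}
We show that no nesting of an operator in itself is needed, and indeed that one occurrence of each operator is enough.
Emptiness is $\PiOne$-complete for the programs
\[
  \mathbf{assert}\ p \wedge q;\quad
  \mathbf{while}\ p \vee q\ \mathbf{do}\ \{\, (abba)^{\lop};\ t \,\},
\]
where $t$ is a program over the actions $a,b$ and the primitive tests $p,q$ that contains neither whiles nor loops (Theorem~\ref{thm:main}).

We also prove matching decidability results.
Consider the programs with at most $k$ actions, $l$ primitive tests, $s$ whiles, and $m$ loops, each loop of length at most $d$, where a bound may be $\infty$.
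Put $m' = m-1$ if $l = 1$, and $m' = m$ otherwise.
The relevant condition is
\begin{equation}\label{eq:border}\tag{$\bigstar$}
  s \ge 1,\quad l \ge 1,\quad\text{and}\quad
  \bigl[\,(k \ge 2,\ m' \ge 1,\ d \ge 4)\ \text{ or }\ (k \ge 3,\ m' \ge 2,\ d \ge 3)\,\bigr].
\end{equation}
If \eqref{eq:border} fails, emptiness is decidable.
If it holds, emptiness is $\PiOne$-complete, provided that $l \ge 2$ or $\max(m,d) \ge 28$ (Theorem~\ref{thm:border}).
Hence all five parameters of Theorem~\ref{thm:main} are optimal.
The dichotomy of \cite[Corollary 7.9]{Nak} is the case $s=m=d=\infty$.

Finally, we settle \cite[Open Question 1]{Nak} in the negative.
There is a fixed $\{;,+,{}^{\lop},\diff\}$-term $s_0$ such that it is $\PiOne$-complete to decide whether $r \le s_0$ holds over all relations, given a regular expression $r$ with one star (Theorem~\ref{thm:difference}).

\subsection*{Related Work}
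\paragraph{Grids from loops.}
Enforcing a grid by short cycles of deterministic actions, and testing these cycles along a traversal of the grid, are the ideas behind \cite{GJ} and \cite{Nak}, respectively, and we use both.
The new difficulty is that a single loop can be executed only once at each vertex of a terminating run.
The grid must therefore be built and checked in one pass, and the program may look only into the part that it has already built.
That $\langle a,b \mid abba\rangle$ presents the Klein bottle group is classical.

\paragraph{Program schemas.}
Chandra and Manna \cite{CM} showed that general equality tests make the decision problems of Ianov schemas undecidable.
Chandra \cite{Chandra} obtained undecidability for schemas whose functions are postulated to commute and to be invertible, and related them to finite automata on multidimensional tapes (cf.\ \cite{BH}).
Our programs also behave like such automata, but no equation is postulated of the structure.
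The folk theorem that one while suffices \cite{Harel} stores the control state in extra variables, and the structuring of programs fails without them \cite{KT}.
Our programs cannot assign, so they recompute the control state from the structure in each iteration.

\paragraph{Unravelling.}
Without determinism, logics with loop are decided by unravelling models into cacti \cite{Danecki}; see \cite{BS} for recent progress on finite models.
That unravelling destroys determinism.
We instead keep together the cycles that share an edge, and bound the treewidth of the resulting pieces by counting.
As in \cite[Proposition 7.8]{Nak}, we then apply Courcelle's theorem.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:grid} explains how the word $abba$ yields a grid, and Section~\ref{sec:main} proves the main theorem.
Section~\ref{sec:variants} adapts it to one primitive test and to loops of length three.
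Section~\ref{sec:dec} contains the decidability results and the classification.
Section~\ref{sec:diff} treats the difference constant, and Section~\ref{sec:conclusion} lists the remaining cases.

\section{Preliminaries}\label{sec:prelim}
Our notation mostly follows \cite{Nak}.
Completeness refers to computable many-one reductions.

\subsection{Syntax: Programs and Their Parameters}
With $p$ ranging over \emph{primitive tests} and $a$ over \emph{actions}, \emph{tests} $g$ and \emph{programs} $t$ (the $\PWP$ terms of \cite{Nak}) are given by
\[
  g ::= p \mid \tilde p \mid \I \mid \emp \mid g\,g \mid g+g,
  \qquad
  t ::= g \mid a \mid t\,t \mid t +_g t \mid t^{*_g} \mid t^{\lop}.
\]
A \emph{while} is an occurrence of an operator $*_g$, and a \emph{loop} is an occurrence of $\lop$.
The pair $p, \tilde p$ counts as one primitive test.
Define
\begin{gather*}
  \len(g) = \len(t^{\lop}) = 0, \qquad \len(a) = 1, \qquad \len(t^{*_g}) = \infty,\\
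  \len(t\,t') = \len(t)+\len(t'), \qquad \len(t +_g t') = \max(\len(t), \len(t')).
\end{gather*}
The \emph{length} of a loop $t^{\lop}$ is $\len(t)$.
For $k,l,s,m,d \in \mathbb{N} \cup \{\infty\}$, the class $\PWP(k,l,s,m,d)$ consists of the programs over $k$ fixed actions and $l$ fixed primitive tests that have at most $s$ whiles and at most $m$ loops, each of length at most $d$.
Nesting is allowed in these classes.

\subsection{Semantics: Deterministic Structures}
A \emph{valuation} $\val$ assigns to each of the variables $a$, $p$, $\tilde p$ a binary relation on a non-empty set $X$ of \emph{vertices}.
It extends to a map $\hat\val$ on terms.
Juxtaposition (also written $;$) is composition, $+$ is union, and $*$ is reflexive transitive closure.
The constants $\emp$, $\I$, and $\diff$ denote the empty relation, the identity, and the complement of the identity.
The remaining operators are
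\[
  t +_g t' = g\,t + \tilde g\,t', \qquad t^{*_g} = (g\,t)^*\,\tilde g, \qquad t^{\lop} = t \cap \I,
\]
where $\tilde g$ is the negation of $g$, computed by De Morgan's laws.

Let $\REL$ be the class of all valuations.
Let $\DREL$ consist of those in which each action is a partial function and each pair $p,\tilde p$ partitions the identity.
For a class $\mathcal{C}$, the notation $\mathcal{C} \models t \le t'$ means that $\hat\val(t) \subseteq \hat\val(t')$ for all $\val \in \mathcal{C}$.
A program $t$ is \emph{empty} if $\DREL \models t \le \emp$.

A \emph{model} is a valuation in $\DREL$ whose actions are total.
Any valuation in $\DREL$ becomes a model if we send all missing edges to a new sink vertex, and this changes no $\hat\val(t) \cap X^2$ for a program $t$.
So it suffices to consider models.
We write $xu$ for the vertex reached from $x$ along a word $u$ of actions.
In a model, a program $t$ has a unique \emph{run} from each vertex $x$.
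A loop $r^{\lop}$ is executed by running $r$ and failing unless $r$ ends where it began.
We have $(x,y) \in \hat\val(t)$ iff the run from $x$ succeeds and ends at $y$.

\begin{prop}[{\cite[Propositions 2.3, 7.7, and 7.8]{Nak}}]\label{prop:known}
\leavevmode
\begin{enumerate}
\item For terms over $\{\I,\emp,;,+,*,{}^{\lop},\diff\}$, validity of $t \le t'$ on $\REL$, and on $\DREL$, is in $\PiOne$.
\item For programs without whiles, without primitive tests, or over a single action, validity of $t \le t'$ on $\DREL$ is decidable.
\end{enumerate}
\end{prop}

\subsection{Domino Problems}
A \emph{domino system} is a finite set $D$ with relations $H_0, V_0 \subseteq D^2$.
It \emph{tiles a torus} if, for some $w,h \ge 1$, there is a map $\Z/w \times \Z/h \to D$ sending horizontally adjacent pairs into $H_0$ and vertically adjacent pairs into $V_0$.
Deciding this is $\Sigma^0_1$-complete \cite{GK}, \cite[Theorem 3.1.7]{BGG}.
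We need a variant in which consecutive rows are read in opposite directions.

A \emph{zigzag system} $\mathcal{Z}$ consists of a set $C = \{1,\dots,N\}$ of colors, relations $H,V \subseteq (C \cup \{\bot\})^2$, and a set $F \subseteq C$.
A \emph{solution} consists of $w,h \ge 1$ and colors $\gamma_{z,j}$ for $0 \le z < w$ and $1 \le j \le h$.
With $\gamma_{-1,j} = \gamma_{w,j} = \gamma_{z,0} = \bot$, they must satisfy, for $1 \le j \le h$,
\[
  (\gamma_{z-1,j}, \gamma_{z,j}) \in H \ \ (0 \le z \le w), \qquad
  (\gamma_{w-1-z,j-1}, \gamma_{z,j}) \in V \ \ (0 \le z < w), \qquad
  \gamma_{w-1,h} \in F.
\]

\begin{prop}\label{prop:zigzag}
It is $\Sigma^0_1$-hard to decide whether a zigzag system has a solution.
\end{prop}
\begin{proof}
Given $(D,H_0,V_0)$, let $H^+ = H_0$ and let $H^-$ be its converse.
The colors are the tuples $(\delta,\delta_r,\delta_c,\epsilon,f) \in D^3 \times \{+,-\} \times \{0,1\}$ such that $f=1$ implies $(\delta,\delta_c) \in V_0$.
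Here $\delta_r$ and $\delta_c$ record the first domino of the row and of the column, $\epsilon$ is the direction of the row, and $f$ marks the top row.

Two colors with first components $\delta,\delta'$ are in $H$ if they agree on $\delta_r,\epsilon,f$ and $(\delta,\delta') \in H^{\epsilon}$.
They are in $V$ if they agree on $\delta_c$, differ on $\epsilon$, and $(\delta,\delta') \in V_0$.
For a color $\gamma$, we put $(\bot,\gamma) \in H$ if $\delta = \delta_r$, $(\gamma,\bot) \in H$ if $(\delta,\delta_r) \in H^\epsilon$, $(\bot,\gamma) \in V$ if $\delta = \delta_c$ and $\epsilon = +$, and $\gamma \in F$ if $f=1$.

In a solution, the rows with $\epsilon = -$ are the even ones.
After reversing them, the first components tile the $w \times h$ torus.
Conversely, a tiling of a torus gives a solution if we reverse its even rows and fill in the other components as described.
\end{proof}

\section{Encoding of Grids by the Word \texorpdfstring{$abba$}{abba}}\label{sec:grid}
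Fix two actions $a,b$, and put
\[ E = ab, \qquad W = ba. \]
The loop $(abba)^{\lop}$ holds at $x$ iff $xEW = x$, that is, iff $W$ undoes the step $E$ taken from $x$.

\subsection{Klein Models}
A \emph{Klein model} is a model on $\Z/M \times \Z/M'$, for some $M,M' \ge 1$, in which
\[ (i,j)a = (-i-1,\ j-1), \qquad (i,j)b = (-i,\ j+1), \]
and the primitive tests are arbitrary.
There $(i,j)E = (i+1,j)$ and $(i,j)W = (i-1,j)$, so $abba$ is the identity.
As $a$ and $b$ are bijections, every rotation of $abba$ is the identity too.
These will be our intended models.

\subsection{Procedures and Decision Trees}
Two primitive tests $p,q$ give each vertex $x$ a \emph{letter} $\lambda(x) \in \Lambda = \{\start,\zero,\one,\#\}$, according to whether $pq$, $p\tilde q$, $\tilde p q$, or $\tilde p\tilde q$ holds at $x$.
\emph{Decision trees} are the programs generated by
\[
  T ::= \I \mid \emp \mid \langle e_\sigma T_\sigma \rangle_{\sigma \in \Lambda}
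  \qquad (e_\sigma \in \{a,b\}),
\]
where the last form abbreviates
$(e_{\start}T_{\start} +_q e_{\zero}T_{\zero}) +_p (e_{\one}T_{\one} +_q e_{\#}T_{\#})$.
They contain neither whiles nor loops.

A \emph{procedure} is a deterministic algorithm that moves along $a$- and $b$-edges, and stops or fails within a fixed number of moves.
It may look at the letter of the current vertex, provided that it then moves on or fails, and it remembers everything it has seen.
Tabulating its behavior on all sequences of letters turns a procedure effectively into an equivalent decision tree.
Our procedures fail on any observation that their description does not cover.

\subsection{Secured Cells}
In an arbitrary model, a procedure that walks away from a vertex may have no way back.
We now identify a region in which it can move safely.

Fix a model, a vertex $o$, and $n \ge 1$, and put
\[ x_{i,j} = o\,(E^n b)^j E^i \qquad (0 \le i \le n,\ j \ge 0). \]
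These vertices need not be distinct.
A \emph{cell} is a pair $(i,j)$ with $0 \le i < n$ and $j \ge 0$, and $j$ is its \emph{row}.
Cells are ordered first by $j$ and then by $i$.
Let $\rho_{i,j}$ be the word $\lambda(x_{0,j}) \cdots \lambda(x_{i,j})$.

\begin{defi}
A cell $(i,j)$ is \emph{secured} if the following hold.
\begin{description}
\item[(S1)] $x_{i',j'}EW = x_{i',j'}$ for all cells $(i',j') \le (i,j)$.
\item[(S2)] $\lambda(x_{n,j'}) = \#$ for all $j' < j$.
\item[(S3)] For all cells $(i',j') \le (i,j)$, the word $\rho_{i',j'}$ lies in $\start\one^*$ if $j'=0$, and in $\zero\{\zero,\one\}^*$ otherwise.
\end{description}
\end{defi}
Every cell that precedes a secured cell is secured.
The next lemma shows that consecutive rows are joined as in Figure~\ref{fig:rows}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth, xscale=1.3, font=\small]
  \node (b0) at (0,0) {$x_{0,0}$};
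  \node (b1) at (2,0) {$x_{1,0}$};
  \node (b2) at (4,0) {$x_{2,0}$};
  \node (b3) at (6,0) {$x_{3,0}$};
  \node (t0) at (5,1.5) {$x_{0,1}$};
  \node (t1) at (3,1.5) {$x_{1,1}$};
  \node (t2) at (1,1.5) {$x_{2,1}$};
  \node (t3) at (-1,1.5) {$x_{3,1}$};
  \foreach \x/\y in {b3/t0,b2/t1,b1/t2,b0/t3} {\draw[->] (\x) -- node[right] {$b$} (\y);}
  \foreach \x/\y in {t0/b2,t1/b1,t2/b0} {\draw[->] (\x) -- node[left] {$a$} (\y);}
  \foreach \x/\y in {b0/b1,b1/b2,b2/b3} {\draw[->,dashed] (\x) -- node[below] {$E$} (\y);}
  \foreach \x/\y in {t0/t1,t1/t2,t2/t3} {\draw[->,dashed] (\x) -- node[above] {$E$} (\y);}
\end{tikzpicture}
\caption{Two rows for $n=3$. A step $E=ab$ in the upper row passes through the lower row.}
\label{fig:rows}
\end{figure}

\begin{lem}\label{lem:geometry}
Let $(i,j)$ be secured, and let $x = x_{i,j}$.
\begin{enumerate}
\item If $i \ge 1$, then $xW = x_{i-1,j}$.
\item If $j \ge 1$, then $xa = x_{n-1-i,j-1}$, \ $x\,aab = x_{n-i,j-1}$, \ and $x\,aabb = x$.
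\end{enumerate}
\end{lem}
\begin{proof}
\proofcase{(For 1)} This is (S1) for the cell $(i-1,j)$.

\proofcase{(For 2)} We show $x_{i',j} = x_{n-i',j-1}\,b$ by induction on $i' \le n$.
For $i'=0$, this is the definition.
If it holds for $i'<n$, then (S1) for the cell $(n-1-i',j-1)$ gives
\[ x_{i',j}\,a = x_{n-i',j-1}W = x_{n-1-i',j-1}, \]
and applying $b$ gives the claim for $i'+1$.
For $i'=i$, the display is the first equality.
Applying $E$ to it gives the second, and then the claim gives the third.
\end{proof}

\begin{lem}\label{lem:view}
For each $R \ge 1$, there are procedures $\First$ and $\View$, independent of the model, $o$, and $n$, with the following property.
If $(i,j)$ is secured, then both, started at $x_{i,j}$, return to $x_{i,j}$.
Moreover, $\First$ finds out whether $i=0$, and $\View$ finds the suffix of $\rho_{i,j}$ of length $\min(i+1,R)$.
\end{lem}
\begin{proof}
By (S1), the letter of a secured cell can be read by walking $abba$, which leads back to the cell.

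$\First$ reads the letter of $x = x_{i,j}$.
By (S3), the letter $\start$ implies $i=0$, and the letter $\one$ implies $i \ge 1$.
The letter $\zero$ implies $j \ge 1$.
In that case $\First$ walks $aabb$.
By Lemma~\ref{lem:geometry}, it passes through $x_{n-i,j-1}$ and returns to $x$.
By (S2) and (S3), the letter of $x_{n-i,j-1}$ is $\#$ iff $i=0$.

$\View$ reads the current letter.
As long as it has read fewer than $R$ letters and $\First$ answers no, it walks $W$ and reads another letter.
By Lemma~\ref{lem:geometry}, it visits the secured cells $(i,j),(i-1,j),\dots$ in turn.
It returns by walking $E$ as many times as it walked $W$.
\end{proof}

\section{Undecidability with One While and One Loop}\label{sec:main}
Fix a zigzag system $\mathcal{Z}$ with $N$ colors.
Our program visits the cells in order, one in each iteration.
Row $0$ only chooses the width $n$, and the later rows spell out a solution.

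\subsection{The Program}
Let $L = N+4$.
The \emph{block} of a color $\gamma$ is the word $\zero\zero\,\one^{\gamma}\,\zero\,\one^{N+1-\gamma}$ of length $L$.
A word is \emph{legal} if it is a non-empty prefix of a concatenation of blocks.
We use $\View$ with $R = 2L$.

The suffix of length $\min(|\rho|,2L)$ of a legal word $\rho$ determines
\begin{itemize}
\item the letters $\mu$ for which $\rho\mu$ is legal,
\item whether $L$ divides $|\rho|$ (we then say that \emph{a block ends}), and
\item if a block ends, its color and the color of the preceding block ($\bot$ if there is none).
\end{itemize}
Indeed, a suffix shorter than $2L$ is $\rho$ itself.
A suffix of length $2L$ contains the factor $\zero\zero$, which occurs only at the beginnings of blocks.

Let $T_{\mathcal{Z}}$ be the decision tree of the following procedure, started at a vertex $x$.
\begin{enumerate}
\item Walk $abba$, noting $\mu = \lambda(xE)$ and $\nu = \lambda(xEb)$. Call $\View$.
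\item If the result contains no $\zero$, finish as follows.
If $\mu = \one$, walk $E$ and stop.
If $(\mu,\nu) = (\#,\zero)$, walk $Eb$ and stop.
Otherwise, fail.
\item From now on, treat the result as the suffix of a legal word $\rho$.
If no block ends, go to Step 4.
Otherwise, let $\gamma$ be the color of the last block and $\gamma'$ the preceding color (or $\bot$).
Walk $W^{L-1}a$, call $\View$, and walk $bba\,E^{L-1}$.
Let $\gamma''$ be $\bot$ if this second result contains no $\zero$, and the color of its last block otherwise.
Fail unless $(\gamma',\gamma) \in H$ and $(\gamma'',\gamma) \in V$.
\item Walk $a$, call $\First$, and walk $bba$.
\begin{enumerate}
\item If the answer is no, fail unless $\rho\mu$ is legal. Walk $E$ and stop.
\item If the answer is yes, fail unless a block ends, $(\gamma,\bot) \in H$, and $\mu = \#$.
Also fail unless $\nu = \zero$, or $\nu = \#$ and $\gamma \in F$.
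Walk $Eb$ and stop.
\end{enumerate}
\end{enumerate}
We define
\[ t_{\mathcal{Z}} \;=\; p\,q\,\bigl((abba)^{\lop}\;T_{\mathcal{Z}}\bigr)^{*_{p+q}}. \]
This program starts at the letter $\start$ and iterates until an iteration ends at the letter $\#$.

\subsection{Correctness}
\begin{lem}\label{lem:correct}
If $t_{\mathcal{Z}}$ is non-empty, then $\mathcal{Z}$ has a solution.
If $\mathcal{Z}$ has a solution, then $t_{\mathcal{Z}}$ has a successful run in a Klein model.
\end{lem}
\begin{proof}
\proofcase{(From a run to a solution)}
Consider a successful run from a vertex $o$ of some model.
Call the vertex at which an iteration begins its \emph{head}.
As the run succeeds, every head $x$ satisfies $xEW = x$.
The first head is $o$, and $\lambda(o) = \start$.

Suppose that the first $i+1$ heads are $o, oE, \dots, oE^i$, with letters $\start\one^i$.
Then $(i,0)$ is secured for any choice of $n > i$.
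By Lemma~\ref{lem:view}, Step 1 returns to $oE^i$ and Step 2 applies.
Thus either the next head is $oE^{i+1}$ with letter $\one$, or $\lambda(oE^{i+1}) = \#$ and the next head is $oE^{i+1}b$ with letter $\zero$.
The run is finite, so the second case occurs for some $i$.
Fix $n = i+1$ for this $i$.

We claim that the remaining heads are $x_{0,1}, x_{1,1}, \dots$, following the order of cells, and that each of these cells $(i,j)$ is secured and has $\rho_{i,j}$ legal.
This holds for $(0,1)$.
Assume it up to $(i,j)$, and follow the iteration with head $x = x_{i,j}$, using Lemmas~\ref{lem:geometry} and~\ref{lem:view}.

Step 1 returns to $x$ with the correct suffix of $\rho_{i,j}$.
This suffix contains $\zero$, so Step 2 does not apply.
If a block ends, say $i = (z+1)L-1$, then Step 3 walks to $x_{zL,j}$ and on to
\begin{equation}\label{eq:below}
  x_{zL,j}\,a = x_{n-1-zL,\,j-1}.
\end{equation}
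This cell is secured, so the call of $\View$ is correct.
The walk $bba$ leads back to $x_{zL,j}$ by (S1), and $E^{L-1}$ leads back to $x$.
Similarly, Step 4 calls $\First$ at the secured cell $(n-1-i,j-1)$ and returns to $x$.
The answer is yes iff $i = n-1$.

If $i < n-1$, then by Step 4(a) the word $\rho_{i+1,j}$ is legal and $x_{i+1,j}$ is the next head.
If $i = n-1$, then Step 4(b) shows that $L$ divides $n$ and that $\lambda(x_{n,j}) = \#$.
The iteration then ends at $x_{0,j+1}$.
Either this vertex has letter $\zero$ and is the next head, or it has letter $\#$ and the run ends.
Whenever there is a next head, it passes the loop, so its cell is secured.
This proves the claim.

Hence the run ends after a cell $(n-1,h)$ with $h \ge 1$, and $n = wL$ for some $w \ge 1$.
For $1 \le j \le h$, the word $\rho_{n-1,j}$ consists of $w$ blocks.
Let $\gamma_{0,j},\dots,\gamma_{w-1,j}$ be their colors.
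Since $n-1-zL = (w-z)L-1$, the color $\gamma''$ found at \eqref{eq:below} is $\gamma_{w-1-z,j-1}$, which is $\bot$ if $j=1$.
So Steps 3 and 4(b) have checked all conditions on $H$ and $V$, and the last iteration has checked $\gamma_{w-1,h} \in F$.

\smallskip
\proofcase{(From a solution to a run)}
Given a solution, let $n = wL$.
Take the Klein model on $\Z/(n+1) \times \Z/(h+2)$, with $o = (0,0)$.
Then $x_{i,j}$ is $(i,j)$ for even $j$ and $(i-n,j)$ for odd $j$.
These vertices are pairwise distinct for $0 \le i \le n$ and $0 \le j \le h+1$, so we may choose their letters freely.

Let $\rho_{n-1,0} = \start\one^{n-1}$.
For $1 \le j \le h$, let $\rho_{n-1,j}$ be the concatenation of the blocks of $\gamma_{0,j},\dots,\gamma_{w-1,j}$.
Give all other vertices the letter $\#$.
All cells up to $(n-1,h)$ are now secured, so each iteration proceeds as analyzed above.
Every check succeeds, because the colors form a solution.
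The run from $o$ therefore ends successfully at $x_{0,h+1}$.
\end{proof}

\begin{thm}\label{thm:main}
Emptiness is $\PiOne$-complete for the programs
\[ p\,q\,\bigl((abba)^{\lop}\;t\bigr)^{*_{p+q}}, \]
where $t$ is a program over $a,b,p,q$ without whiles and loops.
In particular, it is $\PiOne$-complete for $\PWP(2,2,1,1,4)$.
Hardness also holds on every subclass of $\DREL$ that contains the Klein models, such as the class of finite valuations.
\end{thm}
\begin{proof}
\proofcase{(In $\PiOne$)} This is Proposition~\ref{prop:known}.

\proofcase{(Hardness)} The program $t_{\mathcal{Z}}$ is computable from $\mathcal{Z}$.
By Lemma~\ref{lem:correct}, it is empty on any of these classes iff $\mathcal{Z}$ has no solution.
Now apply Proposition~\ref{prop:zigzag}.
\end{proof}

\section{On One Primitive Test and on Loops of Length Three}\label{sec:variants}
In this section, we lower one parameter of Theorem~\ref{thm:main} at the expense of others.

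\subsection{Reducing to One Primitive Test}
As in \cite[Section 7.1]{Nak}, we spread a letter over several vertices.
We arrange that every move passes through these vertices, so that reading a letter needs no additional loop.
Let
\[ \alpha = E^2 a, \qquad \beta = E^2W^2b, \qquad \omega = \alpha\beta\beta\alpha. \]
The word $\omega$ has length $28$.
Define $\omega'$ by $\omega = E\omega'$.

Given a model $\val$ with one primitive test $p$, let $\val^\circ$ be the following model over $p,q$, on the same vertices.
Its actions $a,b$ are $\hat\val(\alpha), \hat\val(\beta)$.
The letter of $x$ is determined by the values of $p$ in $\val$ at $x, xE, xE^2$:
\[
  (0,{\cdot},{\cdot}) \mapsto \#, \qquad (1,1,{\cdot}) \mapsto \start, \qquad
  (1,0,1) \mapsto \zero, \qquad (1,0,0) \mapsto \one.
\]
Translate decision trees by $\I^\circ = \I$, $\emp^\circ = \emp$, and
\[
  \langle e_\sigma T_\sigma\rangle_{\sigma}^\circ
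  = E\bigl(E\,r_{\start} +_p E\,(r_{\zero} +_p r_{\one})\bigr) \;+_p\; E^2\,r_{\#},
  \qquad
  r_\sigma = \begin{cases} a\,T_\sigma^\circ & (e_\sigma = a)\\ W^2b\,T_\sigma^\circ & (e_\sigma = b).\end{cases}
\]
By induction on $T$, the program $T^\circ$ denotes in $\val$ the relation that $T$ denotes in $\val^\circ$.
Put
\[ t^\circ_{\mathcal{Z}} = \omega^{\lop}\;p\,E\,p\,\omega'\;\bigl(\omega^{\lop}\,T_{\mathcal{Z}}^\circ\bigr)^{*_p}. \]
To shorten the loops, let $\dot E = (abba)^{\lop}E$ and
\[ \dot\omega = \dot E^2\,(abba)^{\lop}a\;\;\dot E^2W^2b\;\;\dot E^2W^2b\;\;E^2a. \]
Let $t^\bullet_{\mathcal{Z}}$ be $t^\circ_{\mathcal{Z}}$ with both occurrences of $\omega^{\lop}$ replaced by $\dot\omega$.
It has $14$ loops, all equal to $(abba)^{\lop}$.

\begin{lem}\label{lem:onetest}
Lemma~\ref{lem:correct} also holds for $t^\circ_{\mathcal{Z}}$ and for $t^\bullet_{\mathcal{Z}}$.
\end{lem}
\begin{proof}
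\proofcase{(For $t^\circ_{\mathcal{Z}}$)}
The prefix $\omega^{\lop}pEp\,\omega'$ denotes the identity on the vertices $x$ that satisfy $x\omega = x$ and have letter $\start$ in $\val^\circ$.
In $\val^\circ$, the first iteration of $t_{\mathcal{Z}}$ tests the same equation.
So $t^\circ_{\mathcal{Z}}$ denotes in $\val$ the relation that $t_{\mathcal{Z}}$ denotes in $\val^\circ$.
This gives the first assertion.

For the second, let $t_{\mathcal{Z}}$ succeed in a Klein model on $\Z/M \times \Z/M'$.
Let $\val$ be a Klein model on $\Z/3M \times \Z/M'$, and let $\varphi(i,j) = (3i,j)$.
Then
\[
  \varphi(i,j)\,\alpha = (-3i-3,\ j-1) = \varphi((i,j)a), \qquad
  \varphi(i,j)\,\beta = (-3i,\ j+1) = \varphi((i,j)b).
\]
The vertices $\varphi(x)E^e$, for all $x$ and $e \in \{0,1,2\}$, are pairwise distinct.
We can therefore choose $p$ in $\val$ so that $\varphi$ preserves letters.
Then $\varphi$ carries the successful run into $\val^\circ$.

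\proofcase{(For $t^\bullet_{\mathcal{Z}}$)}
Deleting the loops from $\dot\omega$ leaves $\omega$.
Hence $\dot\omega \le \omega$ in all models, and $\dot\omega = \omega = \I$ in Klein models.
In all models, determinism gives $\dot EW \le \I$, and so $\dot E^eW^e \le \I$ for all $e$.
As $bE^2a = W^3$, we obtain
\[ \dot\omega \le \dot E^2\,(abba)^{\lop}a\,b\,b\,E^2a = \dot E^3W^3 \le \I. \]
Thus $\dot\omega \le \omega^{\lop}$.
So $t^\bullet_{\mathcal{Z}} \le t^\circ_{\mathcal{Z}}$ in all models, with equality in Klein models.
\end{proof}

\subsection{Reducing to Loops of Length Three}
Let $t$ be a program over the actions $a,b$ all of whose loops are $(abba)^{\lop}$, and let $c$ be a third action.
Obtain $t^\triangle$ by replacing each loop with
\[ (aca)^{\lop}\;a\;(bcb)^{\lop}\;ca \]
and each $b$ outside the loops of $t$ with $bc$.

\begin{lem}\label{lem:triangle}
If $t^\triangle$ is non-empty, then so is $t$.
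If $t$ has a successful run in a Klein model, then $t^\triangle$ is non-empty.
\end{lem}
\begin{proof}
Suppose that the displayed program succeeds at $x$.
Then it ends at $x\,aca = x$, and
\[ x\,a(bc)(bc)a = x\,a(bcb)ca = x\,aca = x. \]
So a successful run of $t^\triangle$ gives one of $t$ when $b$ is reinterpreted as $bc$.

Given a Klein model, interpret $a,b,c$ by its bijections $a, b^{-1}, b^2$.
Then $bc$ denotes the original $b$, and both $aca$ and $bcb$ denote the identity.
So $t^\triangle$ denotes the relation that $t$ denoted before.
\end{proof}

\begin{cor}\label{cor:hard}
Emptiness is $\PiOne$-hard for $\PWP(k,l,s,m,d)$ if $(k,l,s,m,d)$ is one of
\[ (2,2,1,1,4), \quad (3,2,1,2,3), \quad (2,1,1,2,28), \quad (2,1,1,14,4), \quad (3,1,1,28,3). \]
\end{cor}
\begin{proof}
Use $t_{\mathcal{Z}}$, $(t_{\mathcal{Z}})^\triangle$, $t^\circ_{\mathcal{Z}}$, $t^\bullet_{\mathcal{Z}}$, and $(t^\bullet_{\mathcal{Z}})^\triangle$, respectively.
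By Lemmas~\ref{lem:correct}, \ref{lem:onetest}, and~\ref{lem:triangle}, each of them is non-empty iff $\mathcal{Z}$ has a solution.
\end{proof}

\section{On Decidable Fragments}\label{sec:dec}
Throughout this section, only the finitely many variables of the input are interpreted.
The \emph{graph} of a valuation is the simple undirected graph with an edge $\{x,xe\}$ whenever $e$ is an action and $xe \neq x$.
For an infinite graph, a bound on the treewidth refers to all its finite subgraphs.

\subsection{Covers of Bounded Treewidth}
A \emph{cover} of a model $\val$ on $X$ is a model $\val'$ on a set $X'$ together with a map $\pi \colon X' \to X$ with two properties.
First, $\pi(\xi e) = \pi(\xi)e$ for every action $e$.
Second, a primitive test holds at $\xi$ iff it holds at $\pi(\xi)$.
In constructing a cover, we therefore only specify the actions.
By induction on $t$, the map $\pi$ sends $\hat\val'(t)$ into $\hat\val(t)$.

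Consider a successful run from $x$ in $\val$.
The \emph{cycle} of an execution of a loop $r^{\lop}$ is the closed walk formed by the actions that $r$ executes outside its own loops.
It has at most $\len(r)$ steps.
If $\pi(\xi) = x$, then the run from $\xi$ in $\val'$ copies the given run step by step, as long as no loop fails.
So it succeeds if every cycle, lifted to the vertex where it is executed, is closed.

Call a program \emph{thin} if, whenever it succeeds from a vertex $x$ of a model, it succeeds from a preimage of $x$ in some cover of treewidth at most $8$.

\begin{lem}\label{lem:thin}
Given a thin program $t$ and any program $t'$, one can decide whether $\DREL \models t \le t'$.
\end{lem}
\begin{proof}
Let $(x,y) \in \hat\val(t) \setminus \hat\val(t')$ in a model $\val$.
In some cover $\val'$ of treewidth at most $8$, there is a pair $(\xi,\eta) \in \hat\val'(t)$ with $\pi(\xi) = x$.
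As runs are unique, $\pi(\eta) = y$, and hence $(\xi,\eta) \notin \hat\val'(t')$.
Restricting $\val'$ to the vertices visited by the run keeps this pair in $t$ and, by monotonicity, out of $t'$.

So $t \le t'$ fails on $\DREL$ iff it fails in a finite member of $\DREL$ of treewidth at most $8$.
Membership in $\DREL$ and the failure of $t \le t'$ are expressible in monadic second-order logic.
Satisfiability of that logic over the finite structures of treewidth at most $8$ is decidable \cite{Courcelle}.
\end{proof}

\subsection{Loops of Length at Most Three}
\begin{lem}\label{lem:short}
Let all loops of $t$ have length at most $3$.
Then $t$ is thin in each of the following cases.
\begin{enumerate}
\item All loops of $t$ have length at most $2$.
\item At most two actions occur in $t$.
\item There are at most two loops in $t$, and at most one of them lies inside a while.
\end{enumerate}
\end{lem}
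\begin{proof}
Fix a successful run from $x$ in a model with graph $G$.
A cycle of the run stays at one vertex, uses one edge of $G$, or goes around a triangle of $G$.
Call these triangles \emph{faces}.
Take the least equivalence relation on the edges of $G$ under which the three edges of each face are equivalent.
A \emph{patch} is the subgraph formed by one class.
It is a single edge or a finite union of faces.
Each edge lies in exactly one patch, and each cycle uses edges from at most one patch.

\smallskip
\proofcase{(Patches have treewidth at most $8$)}
In Case 1, there are no faces.
Otherwise, let $P$ be a patch with $v$ vertices that is a union of faces.
List its faces so that each one after the first shares an edge with an earlier one, and build $P$ in this order.

Exactly $v-3$ of the later faces bring a new vertex.
Each of them joins this vertex to the two ends of an existing edge.
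This does not raise the treewidth, which is already $2$ for the first face.
Together with the first face, these faces contribute $2v-3$ edges.
Each remaining face brings no vertex and at most two edges, which we call \emph{extra}.
Adding an edge raises the treewidth by at most one, so it suffices to show that there are at most $6$ extra edges.

In Case 2, each edge of $P$ has the form $\{y,ye\}$, with $y$ in $P$ and $e$ one of two actions.
So $P$ has at most $2v$ edges, and at most $3$ of them are extra.

In Case 3, note that a given loop, executed at a given vertex $y$, always has the same cycle, and this cycle contains $y$.
So one loop contributes at most $v$ faces to $P$.
A loop outside all whiles is executed at most once and contributes at most one face.
Thus $P$ has at most $v+1$ faces.
At most $(v+1)-(v-2) = 3$ of them bring extra edges, which gives at most $6$ extra edges.

\smallskip
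\proofcase{(Unravelling along the patches)}
Let $X'$ consist of the sequences $x_0P_1x_1 \cdots P_ix_i$ with $i \ge 0$ and $x_0 = x$, in which $x_{j-1}$ and $x_j$ are distinct vertices of the patch $P_j$, and consecutive patches differ.
Let $\pi$ return the last vertex.

Let $P$ be a patch containing $\pi(\xi)$.
If $\xi$ has the form $\eta Py$, take this $\eta$; otherwise let $\eta = \xi$.
The \emph{copy of $P$ at $\xi$} is
\[ \{\eta\} \cup \{\eta Py \mid y \text{ is a vertex of } P,\ y \ne \pi(\eta)\}. \]
It is also the copy of $P$ at each of its elements, and $\pi$ maps it bijectively onto the vertices of $P$.

For an action $e$, put $\xi e = \xi$ if $\pi(\xi)e = \pi(\xi)$.
Otherwise, let $P$ be the patch of the edge $\{\pi(\xi),\pi(\xi)e\}$, and let $\xi e$ be the preimage of $\pi(\xi)e$ in the copy of $P$ at $\xi$.
This defines a cover.

A closed walk that uses only edges of $P$ lifts to a walk inside one copy of $P$, and this walk is closed by the bijection.
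So all lifts of all cycles are closed, and the run from the sequence $x_0$ succeeds.
Finally, the graph of the cover is a tree of copies of patches, each attached at the single vertex $\eta$.
Its treewidth is therefore at most $8$.
\end{proof}

\subsection{One Primitive Test}
With only one primitive test, a program cannot tell the first iteration of a while from the last, unless it has already executed a loop.
This is the reason for the term $m-1$ in \eqref{eq:border}.

\begin{lem}\label{lem:cut}
From a program $t \in \PWP(k,1,s,m,d)$ containing a loop, one can compute a program in the same class that is empty iff $t$ is, and in which some loop lies outside all whiles.
\end{lem}
\begin{proof}
Consider the first loop in the preorder of the syntax tree.
If it lies inside a while, let $r^{*_g}$ be the outermost such while.
This subprogram lies inside no while and no loop.
So a run enters it at most once, and executes no loop before doing so.
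Let $t'$ be $t$ with $r^{*_g}$ replaced by $r\tilde g +_g \I$, which permits at most one iteration.
Then $t' \le t$.
We show that $t'$ is non-empty if $t$ is.
Repeating the replacement then proves the lemma.

Take a successful run of $t$.
If it iterates $r$ at most once, then $t'$ succeeds as well.
Otherwise, let $y$ and $y'$ be the vertices at which the first and the last iteration begin.
The test $g$ holds at $y$ and $y'$, and fails where the last iteration ends.
Since $g$ depends only on the single primitive test $p$, the value of $p$ is the same at $y$ and $y'$.

Before entering the while, the run follows a walk $x_0, x_1, \dots, x_i = y$ with $x_j = x_{j-1}e_j$ for actions $e_j$.
Add new vertices $x'_0,\dots,x'_{i-1}$ to the model, and let $x'_i = y'$.
Put $x'_{j-1}e_j = x'_j$, and define the other actions on the new vertices arbitrarily.
Give $p$ the same value at $x'_j$ as at $x_j$.

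The run of $t'$ from $x'_0$ sees the same values of $p$ as the given run, and meets no loop, until it reaches the replaced subprogram at $y'$.
From there it copies the last iteration and the rest of the given run, so it succeeds.
\end{proof}

\begin{lem}\label{lem:oneloop}
If $t$ has at most one loop, and no loop inside a while, then $t$ is thin.
\end{lem}
\begin{proof}
A successful run from $x$ has at most one cycle.
If it has no cycle of positive length, take as the cover the tree of all words $\xi$ of actions, with $\pi(\xi) = x\xi$.

Otherwise, let $u$ be the word executed before the loop, and let $u'$ be the word of the cycle.
Keep only the words that do not have the prefix $uu'$, and redirect the edge that entered $uu'$ to $u$.
As $xuu' = xu$, this is a cover, and the cycle lifted to $u$ is closed.
Its graph is a tree with at most one further edge, so its treewidth is at most $2$.
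\end{proof}

\subsection{The Classification}
\begin{thm}\label{thm:border}
Let $k,l,s,m,d \in \mathbb{N} \cup \{\infty\}$.
Emptiness for $\PWP(k,l,s,m,d)$ is
\begin{enumerate}
\item decidable if \eqref{eq:border} fails, and
\item $\PiOne$-complete if \eqref{eq:border} holds and, in addition, $l \ge 2$ or $\max(m,d) \ge 28$.
\end{enumerate}
For $l \ne 1$, the same dichotomy holds for equivalence of programs on $\DREL$.
\end{thm}
\begin{proof}
\proofcase{(For 1)}
Proposition~\ref{prop:known} covers $s = 0$, $l = 0$, and $k \le 1$.
In the remaining cases, we apply Lemma~\ref{lem:thin} with $t' = \emp$.
If $d \le 2$, or if $d = 3$ and $k = 2$, all programs of the class are thin by Cases 1 and 2 of Lemma~\ref{lem:short}.

There remain the case $m' \le 0$ and the case $d = 3$, $m' = 1$.
If $l = 1$ and the program has a loop, we first apply Lemma~\ref{lem:cut}.
The program is then thin, by Lemma~\ref{lem:oneloop} in the first case and by Case 3 of Lemma~\ref{lem:short} in the second.

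\proofcase{(For 2)}
The class contains one of the five classes of Corollary~\ref{cor:hard}.
It contains the first or second if $l \ge 2$, the third if $l = 1$ and $d \ge 28$, and the fourth or fifth if $l = 1$ and $m \ge 28$.
The upper bound is Proposition~\ref{prop:known}.

\proofcase{(Equivalence)}
For $l \ne 1$, we did not use Lemma~\ref{lem:cut}.
So Proposition~\ref{prop:known} and Lemma~\ref{lem:thin} decide both inclusions.
For hardness, note that emptiness is equivalence to $\emp$.
\end{proof}

\section{Undecidability of Inclusion in a Fixed Term with Difference}\label{sec:diff}
By \cite[Corollary 8.2]{Nak}, inclusion on $\REL$ of a $\{;,+,*,{}^{\lop}\}$-term in a $\{;,+,{}^{\lop},\diff\}$-term is undecidable.
Open Question 1 of that paper asks whether it becomes decidable when the left-hand side has no loop.
Our only loop is applied to a fixed word, so a hypothesis $abba \le \I$ can replace it.
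We then move the hypotheses to the right-hand side, by the method of \cite[Proposition 4.1 and Example 4.5]{Nak}.
Let
\begin{gather*}
  u = abba + bbaa + baab + p + \tilde p + q + \tilde q, \qquad
  f = (u\,\diff)^{\lop} + p\tilde p + q\tilde q,\\
  s_0 = f + \diff\,f + f\,\diff + \diff\,f\,\diff.
\end{gather*}

\begin{thm}\label{thm:difference}
It is $\PiOne$-complete to decide whether $\REL \models r \le s_0$, given a $\{;,+,*\}$-term $r$ with one star.
\end{thm}
\begin{proof}
\proofcase{(In $\PiOne$)} This is Proposition~\ref{prop:known}.

\proofcase{(Hardness)}
In any valuation, $s_0$ is empty if $f$ is empty, and is the full relation otherwise.
Moreover, $f$ is empty iff
\begin{equation}\label{eq:hyp}
  u \le \I, \qquad p\tilde p = q\tilde q = \emp.
\end{equation}
Hence $\REL \not\models r \le s_0$ iff $r$ is non-empty in some valuation satisfying \eqref{eq:hyp}.

Let $A = abba\,a$ and $B = bbaa\,b$.
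In $t_{\mathcal{Z}}$, expand the operators $+_g$ and $*_g$, and erase the symbol $\lop$.
Then substitute $A$, $B$, $p+\tilde p$, $p\tilde p$ for $a$, $b$, $\I$, $\emp$, respectively.
The result $r$ is a $\{;,+,*\}$-term with one star.
We show that $\REL \not\models r \le s_0$ iff $\mathcal{Z}$ has a solution.

\proofcase{($\Leftarrow$)}
Klein models satisfy \eqref{eq:hyp} and $r = t_{\mathcal{Z}}$, so Lemma~\ref{lem:correct} applies.

\proofcase{($\Rightarrow$)}
Let $r$ be non-empty in a valuation $\val$ satisfying \eqref{eq:hyp}.
We first show that $\hat\val(A)$ is a partial function.
Let $(x,y),(x,y') \in \hat\val(A)$.
As $abba \le \I$, both pairs lie in $\val(a)$, and $(x,x) \in \hat\val(abba)$.
So there is a vertex $y_0$ with $(y_0,x) \in \hat\val(bba)$.
Then $(y_0,y)$ and $(y_0,y')$ lie in $\hat\val(bbaa)$, and $bbaa \le \I$ gives $y = y_0 = y'$.
In the same way, $bbaa \le \I$ and $baab \le \I$ show that $\hat\val(B)$ is a partial function.

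Let $\val'$ interpret $a,b,p,q$ by $\hat\val(A),\hat\val(B),\val(p),\val(q)$.
Let it interpret $\tilde p,\tilde q$ by the complements of $\val(p),\val(q)$ in the identity, which contain $\val(\tilde p),\val(\tilde q)$ by \eqref{eq:hyp}.
Then $\val' \in \DREL$.
Since $A \le a$ and $B \le b$ in $\val$, we have $abba \le \I$ in $\val'$, and thus $(abba)^{\lop} = abba$ there.
By monotonicity, $\hat\val(r) \subseteq \hat\val'(t_{\mathcal{Z}})$.
So $t_{\mathcal{Z}}$ is non-empty, and Lemma~\ref{lem:correct} gives a solution.
\end{proof}

\section{Conclusion and Future Directions}\label{sec:conclusion}
One while and the single loop $(abba)^{\lop}$ make emptiness of deterministic propositional while programs $\PiOne$-complete, and no parameter of this result can be lowered.
Table~\ref{tab:summary} collects Corollary~\ref{cor:hard} and Theorem~\ref{thm:border}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c||c|c|c|c}
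primitive tests & actions & $d \le 2$ & $d = 3$ & $4 \le d \le 27$ & $d \ge 28$\\
\hline\hline
$l \ge 2$ & $k = 2$ & decidable & decidable & $1$ & $1$\\
$l \ge 2$ & $k \ge 3$ & decidable & $2$ & $1$ & $1$\\
\hline
$l = 1$ & $k = 2$ & decidable & decidable & between $2$ and $14$ & $2$\\
$l = 1$ & $k \ge 3$ & decidable & between $3$ and $28$ & between $2$ and $14$ & $2$
\end{tabular}
\caption{The least number of loops of length at most $d$ that makes emptiness undecidable, for any bound $s \ge 1$ on the number of whiles. An entry ``decidable'' holds for any number of loops.}
\label{tab:summary}
\end{table}

We have not determined the three entries given as intervals.
The smallest open class is $\PWP(2,1,1,2,4)$, where the only primitive test must serve both as the guard of the while and as the data.
Another problem is to characterize the words $u$ for which emptiness is decidable when every loop is $u^{\lop}$.
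By our results, the shortest words for which it is undecidable have length four.

\begin{thebibliography}{99}
\bibitem{BS} B.~J. Bednarczyk and M.~Swoboda. Towards finite satisfiability of PDL with loops. arXiv:2610.15632, 2026.
\bibitem{BH} M.~Blum and C.~Hewitt. Automata on a 2-dimensional tape. In \emph{8th Annual Symposium on Switching and Automata Theory}, IEEE, 1967.
\bibitem{BGG} E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.
\bibitem{Chandra} A.~K. Chandra. On the decision problems of program schemas with commutative and invertible functions. In \emph{POPL}, ACM, 1973.
\bibitem{CM} A.~K. Chandra and Z.~Manna. Program schemas with equality. In \emph{STOC}, ACM, 1972.
\bibitem{Courcelle} B.~Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. \emph{Information and Computation} 85(1), 1990.
\bibitem{Danecki} R.~Danecki. Propositional dynamic logic with strong loop predicate. In \emph{MFCS}, Springer, 1984.
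\bibitem{GJ} R.~Goldblatt and M.~Jackson. Well-structured program equivalence is highly undecidable. \emph{ACM Transactions on Computational Logic} 13(3), 2012.
\bibitem{GK} Y.~Gurevich and I.~Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Mathematical Journal} 13, 1972.
\bibitem{Harel} D.~Harel. On folk theorems. \emph{Communications of the ACM} 23(7), 1980.
\bibitem{KT} D.~Kozen and W.-L.~D. Tseng. The B\"ohm--Jacopini theorem is false, propositionally. In \emph{MPC}, Springer, 2008.
\bibitem{Nak} Y.~Nakamura. Undecidability of the emptiness problem of deterministic propositional while programs with graph loop: Hypothesis elimination using loops. arXiv:2504.20415, 2025. Statement numbers refer to the revised version.
\bibitem{NakLoop} Y.~Nakamura. The equational theory of relational Kleene algebra with graph loop is PSPACE-complete. In \emph{FSCD}, LIPIcs 378, 2026. arXiv:2512.22930.
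\bibitem{GKAT} S.~Smolka, N.~Foster, J.~Hsu, T.~Kapp\'e, D.~Kozen, and A.~Silva. Guarded Kleene algebra with tests: Verification of uninterpreted programs in nearly linear time. \emph{Proceedings of the ACM on Programming Languages} 4(POPL), 2020.
\end{thebibliography}

\end{document}
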